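\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cov}{Cov}

\title{Cokernels of random $p$-adic band matrices\\ at and beyond the localization threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cokernel of an $n\times n$ matrix over the $p$-adic integers whose entries are independent and Haar distributed within distance $w$ of the diagonal, and zero elsewhere. A classical theorem of Friedman and Washington says that without the band restriction the cokernel tends to the Cohen--Lenstra distribution. M\'esz\'aros proved that this remains true if and only if $np^{-w}\to0$.

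Here we determine what happens in the two remaining regimes. If $np^{-w-1}\to t\in(0,\infty)$, the cokernel converges in distribution to a random finite $p$-group $\Gamma_t$, which we construct from an explicit jump process. The moments of $\Gamma_t$ count walks in subgroup lattices. If $np^{-w}\to\infty$, with $w$ fixed or growing, the numbers of cyclic summands of each order have a joint Gaussian limit. We prove the latter by cutting the matrix into independent pieces at regeneration points, a method that He, M\"uller and Verstraaten used for the cycles of Mallows permutations.
\end{abstract}

\section{Introduction and statement of main results}

Fix a prime $p$, and let $\Zp$ denote the ring of $p$-adic integers. For an integer $w\ge1$, let $B=(b_{ij})_{i,j\ge1}$ be the random matrix whose entries with $|i-j|\le w$ are independent and Haar distributed on $\Zp$, and whose other entries are zero. We write $B_n$ for its leading $n\times n$ submatrix. The cokernel $\cok(B_n)$ is the quotient of $\Zp^n$ by the span of the rows of $B_n$. Almost surely it is a finite abelian $p$-group. Throughout the paper
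\[
 t_n:=np^{-w-1},\qquad \eta_j:=\prod_{i=1}^j(1-p^{-i}),\qquad R_i(G):=\dim_{\Fp}\big(p^{i-1}G/p^iG\big).
\]
Thus $G$ has $R_i(G)-R_{i+1}(G)$ summands $\Z/p^i\Z$, and $R_1(\cok B_n)$ is the corank of $B_n$ modulo $p$.

When $w\ge n-1$ there is no band restriction. In that case Friedman and Washington~\cite{FW} showed that
\[
 \Pee(\cok(B_n)\cong G)\xrightarrow[n\to\infty]{}\frac{\eta_\infty}{|\Aut G|},
\]
which is the distribution proposed by Cohen and Lenstra~\cite{CL} for class groups. The same limit holds for a wide class of entry distributions~\cite{Wood} and for many prescribed patterns of zeros~\cite{KLY}. Other limits arise for products of random matrices~\cite{NVP,VP}.

For band matrices, M\'esz\'aros~\cite{Mband} proved that the Cohen--Lenstra limit holds if and only if $t_n\to0$. This is an arithmetic counterpart of the localization transition for real band matrices and for the cycles of Mallows permutations~\cite{GP}. His theorem does not say what replaces the Cohen--Lenstra law. In later work~\cite{Mblock} he treated the rank of a related model, block bidiagonal matrices over a finite field, and found both a critical law and Gaussian fluctuations. As far as we know, the limiting behaviour of $\cok(B_n)$ has remained open both when $t_n$ has a positive limit and when $t_n\to\infty$. We settle both cases.

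To describe the critical limit, let a \emph{pair} $(M,N)$ consist of a finitely generated $\Zp$-module $M$ and a submodule $N$ of finite index. Its \emph{rank} $r$ is the rank of $M$. Let $(\Xi_t)_{t\ge0}$ be the jump process that starts at $(0,0)$ and makes the following moves from a pair $(M,N)$ of rank $r$.
\begin{itemize}
\item[(S)] For each $\varphi\in\Hom(N,\Fp)$, at rate $p^{-r}$, move to
\[
 \big(M\oplus\Zp,\ \{(y,z)\in N\oplus\Zp: z\equiv\varphi(y)\bmod p\}\big).
\]
\item[(R)] At rate $p^r$, choose a uniform class $y+pN\in N/pN$ and move to
\[
 \big((M\oplus\Zp)/\langle(y,p)\rangle,\ (N\oplus\Zp)/\langle(y,p)\rangle\big).
\]
\end{itemize}
Let $\Gamma^{(m)}(M,N)$ be the quotient of $M\oplus\Zp^m$ by $r+m$ independent Haar elements of $N\oplus\Zp^m$. We define $\Gamma_t$ as the limit in distribution of $\Gamma^{(m)}(\Xi_t)$ as $m\to\infty$. Section~\ref{sec:prelim} shows that this makes sense. Note that $\Gamma_0$ has the Cohen--Lenstra distribution.

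\begin{thm}\label{thm:crit}
If $n,w\to\infty$ with $t_n\to t\in(0,\infty)$, then $\cok(B_n)\xrightarrow{d}\Gamma_t$.
\end{thm}

Our second result computes the moments and the rank of $\Gamma_t$. For a finite abelian $p$-group $G$, let $A_G$ be the adjacency matrix of the graph on the subgroups of $G$ in which two subgroups are adjacent if one has index $p$ in the other. We write $\mathbf 1$ for the all-ones vector.

\begin{thm}\label{thm:gamma}
Let $t\ge0$.
\begin{enumerate}
\item For every finite abelian $p$-group $G$,
\[
 \Ee|\Hom(\Gamma_t,G)|=\mathbf 1^{\mathsf T}e^{(p-1)tA_G}\mathbf 1 .
\]
\item Let $(d_t)$ be the Markov chain on $\Z$, started at $0$, that jumps from $d$ to $d+1$ at rate $p^{-d}$ and to $d-1$ at rate $p^d$. Let $D_t$ count its downward jumps up to time $t$. Then $R_1(\Gamma_t)$ has the law of $D_t+\kappa$, where, given the chain and $d_t=d$,
\begin{equation}\label{eq:kappa}
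 \Pee(\kappa=j)=p^{-j(j-d)}\frac{\eta_\infty}{\eta_j\,\eta_{j-d}}\qquad(j\ge\max(d,0)).
\end{equation}
In particular $\Pee(\Gamma_t=0)=e^{-2t}\eta_\infty$.
\end{enumerate}
\end{thm}

So the laws of the $\Gamma_t$ are all distinct. Part (ii) is the band matrix analogue of the critical rank law in~\cite{Mblock}, where a birth--death chain of this kind first appears. By Part (i), the moment for $G=\Fp^j$ is at least $\cosh\big(t\sqrt{(p-1)(p^j-1)}\big)$. This doubly exponential growth is far outside the range of the moment method of~\cite{Wood}.

Beyond the threshold the fluctuations are Gaussian. We write $\mathcal N_k$ for the $k$-dimensional normal distribution, and $P_k$ for the leading $k\times k$ submatrix of a matrix $P$.

\begin{thm}\label{thm:clt}
For each $w\ge1$ there are constants $m_1^{(w)},m_2^{(w)},\dots$ and an infinite matrix $P^{(w)}$ such that, for every $k\ge1$ and along every sequence of $(n,w)$ with $t_n\to\infty$,
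\[
 \big(t_nP_k^{(w)}\big)^{-1/2}\Big(R_i(\cok B_n)-m_i^{(w)}t_n\Big)_{i\le k}\ \xrightarrow{d}\ \mathcal N_k(0,\mathrm{Id}).
\]
For fixed $k$, the constant $m_k^{(w)}$ and the eigenvalues of $P_k^{(w)}$ are positive, and bounded away from $0$ and $\infty$ uniformly in $w$.
\end{thm}

Our last result connects the two regimes, and shows that beyond the threshold the whole kernel modulo $p$ is localized.

\begin{thm}\label{thm:const}\
\begin{enumerate}
\item As $w\to\infty$, the $m_i^{(w)}$ and the entries of $P^{(w)}$ converge. Their limits $m_i$ and $P$ satisfy
\[
 t^{-1/2}\big(R_i(\Gamma_t)-m_it\big)_{i\le k}\xrightarrow[t\to\infty]{d}\mathcal N_k(0,P_k),
 \qquad m_1=\frac{\sum_{d\in\Z}p^{d-d^2}}{\sum_{d\in\Z}p^{-d^2}} .
\]
\item There is a constant $C=C(p)$ such that if $t_n\to\infty$ then, with probability $1-o(1)$, the kernel of $B_n$ modulo $p$ has a basis of vectors each supported on an interval of length at most $Cp^w\log t_n$.
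\end{enumerate}
\end{thm}

\subsection*{Sketch of the main ideas.}

He, M\"uller and Verstraaten~\cite{HMV}, building on Basu and Bhatnagar~\cite{BB}, cut a Mallows permutation at the points where it maps an initial interval onto itself. The pieces are i.i.d.\ and the cycle counts add up over the pieces, so the central limit theorem for stopped random walks~\cite{GJ} applies. There is a concrete reason to try this here. The pivots of Gaussian elimination on a uniform invertible matrix over $\Fp$ form a Mallows permutation with parameter $1/p$ (this is the Bruhat decomposition, see~\cite{DS}). A band obstructs displacements larger than $w$, and these occur about once in $p^w$ steps.

In the proof of Theorem~\ref{thm:clt}, cyclic summands take the role of cycles. A literal cut would need order $w^2$ entries to vanish, which is far too rare when $w$ grows. We cut instead at \emph{insulators}. These are invertible stretches of length $O(p^w)$ whose elimination leaves no coupling, modulo $p^k$, between their two sides. They occur with probability bounded below uniformly in $w$. The elimination changes the neighbouring diagonal blocks, but this does not affect their Haar law, so the pieces are exactly i.i.d. (Schur complements with a fresh diagonal block are a standard tool for real band matrices; see~\cite{Sch}.)

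For Theorem~\ref{thm:crit} we impose the rows one at a time. We track the module presented so far, together with the submodule that later rows can still reach. Up to free summands this pair changes only about once in $p^w$ rows, and its changes are the moves (S) and (R). We prove this theorem first, since the construction of insulators uses it.

\section{Notation and preliminaries}\label{sec:prelim}

All modules are finitely generated $\Zp$-modules. The image of a Haar element under a surjective homomorphism is a Haar element. We use the following formula from~\cite{FW}. If $C$ is a $w\times w$ matrix with independent Haar entries and $R_1(G)=j\le w$, then
\begin{equation}\label{eq:FW}
 \Pee(\cok(C)\cong G)=\frac{\eta_w^2}{\eta_{w-j}\,|\Aut G|}.
\end{equation}
By the classical count of matrices of given rank, \eqref{eq:kappa} is the limiting law, as $m\to\infty$, of the codimension of the span of $m$ independent uniform vectors in $\Fp^{m+d}$.

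For index sets $I,J$ we write $B[I,J]$ for the submatrix with rows $I$ and columns $J$. If a principal submatrix of a square matrix is invertible over $\Zp$, then row and column operations show that its Schur complement has the same cokernel as the whole matrix. We call passing to this Schur complement \emph{eliminating} the corresponding indices.

The outcome of move (R) does not depend, up to isomorphism, on the representative $y$. Indeed, for $y'\in N$ the automorphism $(u,z)\mapsto(u+zy',z)$ preserves $N\oplus\Zp$ and sends $(y,p)$ to $(y+py',p)$.

\begin{lem}\label{lem:def}
The process $(\Xi_t)$ does not explode. For each pair $(M,N)$, the law of $\Gamma^{(m)}(M,N)$ converges in total variation, as $m\to\infty$, to a law on finite groups.
\end{lem}

\begin{proof}
Put $\delta:=\dim N/pN-r\ge0$. A submodule needs no more generators than the ambient module, so (S) does not increase $\delta$. A move (R) increases $\delta$ by one if $y\in pN$, which happens at rate $p^{-\delta}\le1$. Otherwise it leaves $\delta$ unchanged. Hence $\delta$ is dominated by a Poisson process. The total rate of (S) is $p^\delta$, so in bounded time there are finitely many such moves. Their number is $r$, and so there are also finitely many moves (R).

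Almost surely $r+m$ Haar elements of $N\oplus\Zp^m$ are linearly independent, so $\Gamma^{(m)}$ is finite. With probability $1-p^{-r-m-1}$, one of the relations defining $\Gamma^{(m+1)}$ has a unit as its last coordinate. Use the first such relation to eliminate the last generator. The other $r+m$ relations become independent Haar elements of $N\oplus\Zp^m$. Thus the laws of $\Gamma^{(m)}$ and $\Gamma^{(m+1)}$ are within total variation distance $p^{-m-1}$.
\end{proof}

We also need a first moment bound. Counts of this type are central in~\cite{Mband}, and we include the short proof.

\begin{lem}\label{lem:first}
We have $\Ee\,p^{R_1(\cok B_n)}\le2e^{np^{-w}}$. Consequently $\Ee\,R_1(\cok B_n)^6\le C(1+np^{-w})^6$ for an absolute constant $C$.
\end{lem}

\begin{proof}
For $v\in\Fp^n$, let $U\subseteq\{1,\dots,n\}$ be the set of indices within distance $w$ of the support of $v$. Then $B_nv=0$ over $\Fp$ with probability $p^{-|U|}$. Suppose that exactly $b$ of the pairs $\{i,i+1\}\subseteq\{1,\dots,n\}$ meet $U$ in one point. Each such pair excludes $w$ elements of $U$ from the support of $v$, and these exclusions are disjoint. So at most $p^{|U|-bw}$ vectors give rise to $U$. There are at most $2\binom{n-1}{b}$ such sets $U$, and summing over $b$ gives the bound $2(1+p^{-w})^{n-1}$. The second claim follows from Markov's inequality.
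\end{proof}

\section{The proof of Theorem~\ref{thm:crit}}

For $x\ge0$, let $M_x$ be the module generated by $e_1,\dots,e_{x+w}$ subject to the first $x$ rows of $B$. Let $N_x\subseteq M_x$ be generated by the $e_j$ with $j>x-w$. Given the earlier rows, row $x$ defines a Haar element $\rho_x$ of $N_{x-1}\oplus\Zp e_{x+w}$, and
\begin{equation}\label{eq:step}
 M_x=(M_{x-1}\oplus\Zp e_{x+w})/\langle\rho_x\rangle,\qquad
 N_x\subseteq(N_{x-1}\oplus\Zp e_{x+w})/\langle\rho_x\rangle .
\end{equation}
We say there is a \emph{loss} at $x$ if this inclusion is strict. Note that
\begin{equation}\label{eq:end}
 \cok(B_n)=M_n/\langle e_j:j>n\rangle .
\end{equation}

Time $x$ has \emph{core} $(M,N)$, a pair of rank $r$, if
\[
 (M_x,N_x)\cong(M\oplus\Zp^{w-r},\,N\oplus\Zp^{w-r}).
\]
Put $a:=\lceil7w/4\rceil$. Time $x$ is \emph{fresh} if $N_x$ is generated by the $e_j$ with $j>x+w-a$. Time $0$ is fresh and has core $(0,0)$.

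The \emph{free process} $(\tM_x,\tN_x)_{x\ge\tau}$ started at a stopping time $\tau$ begins at $(M_\tau,N_\tau)$ and follows \eqref{eq:step} with equality in place of the inclusion. Its rows $\widetilde\rho_x$ are Haar elements of $\tN_{x-1}\oplus\Zp e_{x+w}$. We couple it with the true process so that $\widetilde\rho_x=\rho_x$ up to and including the first loss after $\tau$. For $\tau-w\le j\le x+w$ put
\[
 Q_x(j):=\tN_x/\langle e_i:j<i\le x+w\rangle .
\]
The first loss after $\tau$ is the first $x>\tau$ with $Q_x(x-w)\ne0$. Moreover, $Q_{x+1}(j)$ is the quotient of $Q_x(j)$ by a Haar element. Hence, for a finite group $G$ and $y\le x$, given the past at time $y$,
\begin{equation}\label{eq:survive}
 \text{a surjection $Q_y(j)\to G$ factors through $Q_x(j)$ with probability $|G|^{-(x-y)}$.}
\end{equation}

\begin{prop}\label{prop:move}
Fix a pair $(M,N)$. Let $\tau$ be a stopping time that is fresh and has core $(M,N)$. There is a stopping time $\tau'>\tau$ such that every $x$ with $\tau<x<\tau'$ has core $(M,N)$ and no loss, and such that the following hold as $w\to\infty$, conditionally on the first $\tau$ rows and uniformly in them.

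With probability $1-o(1)$, time $\tau'$ is fresh and has a core obtained from $(M,N)$ by one move. This move and $(\tau'-\tau)p^{-w-1}$ converge jointly in distribution to the first move of $\Xi$ from $(M,N)$ and the time at which it occurs.
\end{prop}

\begin{proof}
Implicit constants may depend on $p$ and $(M,N)$, and $r$ is the rank of $M$. Run the free process from $\tau$, and write $N$ also for the image of $N$ in $\tN_x$. Say there is a \emph{gain} at $x$ if
\[
 \widetilde\rho_x\in N+p(\tN_{x-1}\oplus\Zp e_{x+w}).
\]
Each step adds one generator and one relation. So the subgroup on the right has index at least $p^{w-r+1}$, and a gain has conditional probability at most $p^{r-w-1}$.

Suppose that $(\tM_{x-1},\tN_{x-1})=(M\oplus F,N\oplus F)$ with $F$ free of rank $w-r$. Then a gain at $x$ has probability exactly $p^{r-w-1}$. If there is no gain, $\widetilde\rho_x$ eliminates a basis vector of $F\oplus\Zp e_{x+w}$, and $(\tM_x,\tN_x)$ has the same form, with the same copy of $M$.

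Let $\tau'$ be the time of the first gain or loss after $\tau$, and put $u_x:=\Pee(\tau'>x)$. The assertion about $\tau<x<\tau'$ now holds. We prove the rest in three steps.

\medskip\noindent\emph{Step 1: early times.}
Let $\tau<x\le\tau+2w$. By freshness, $Q_\tau(x-w)$ is zero or is generated by at most $x-\tau+a-2w$ elements. By \eqref{eq:survive} with $G=\Fp$,
\[
 \Pee(Q_x(x-w)\neq0)\le p^{a-2w}.
\]
Now let $x>\tau+2w$. Then $Q_{x-2w}(x-w)=\tN_{x-2w}$, which has $O(p^w)$ homomorphisms to $\Fp$ if $\tau'>x-2w$. Using \eqref{eq:survive} again, together with the bound for gains, we get
\begin{equation}\label{eq:crude}
 u_{\tau+4w}=1-o(1),\qquad u_{x-1}-u_x=O(p^{-w})\quad(x>\tau+2w).
\end{equation}

\medskip\noindent\emph{Step 2: the rates.}
Fix $x>\tau+4w$. If $\tau'=x$ and there is a gain at $x$, then $\widetilde\rho_x=(y,pb)$, where $y\in N$ and $b\in F\oplus\Zp e_{x+w}$ are independent Haar elements. So for each class in $N/pN$,
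\begin{equation}\label{eq:gain}
 \Pee(\tau'=x,\text{ gain at $x$ with $y$ in this class})=\frac{p^{r-w-1}}{|N/pN|}\,u_{x-1}.
\end{equation}

For losses, put $x_0:=x-2w$. Given $\varphi\in\Hom(N,\Fp)$, call $f\in\Hom(\tN_{x_0},\Fp)$ a \emph{candidate} if $f|_N=\varphi$ and $f(e_{x-w})=1$. Let $\Lambda(\varphi)$ count the candidates that factor through $Q_x(x-w)$.

On $\{\tau'>x_0\}$ there are at most $p^{w-r}$ candidates. There are exactly $p^{w-r-1}$ of them unless $e_{x-w}\in N+p\tN_{x_0}$. This exception forces the $F$-component of $\widetilde\rho_{x_0}$ to be divisible by $p$, so it has probability at most $p^{r-w}$. By \eqref{eq:survive} and \eqref{eq:crude},
\begin{equation}\label{eq:Lambda}
 \Ee\big[\Lambda(\varphi);\ \tau'>x_0\big]=p^{-r-w-1}(u_x+o(1)).
\end{equation}
We claim that gains in $(x_0,x]$ and losses in $(x_0,x)$ contribute only $O(wp^{-2w})$ to this expectation.

For $y\in(x_0,x]$, a given candidate survives all $2w$ rows while a gain occurs at $y$ with probability at most $p^{r-w-1}p^{-(2w-1)}$. Summing over candidates and over $y$ gives $O(wp^{-2w})$.

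A first loss at $y\in(x_0,x)$ is witnessed by a nonzero $f'\in\Hom(\tN_{y-2w},\Fp)$ that factors through $Q_y(y-w)$. There are $O(p^w)$ choices of $f'$, and each survives until time $x_0$ with probability $p^{-(x-y)}$. It then defines a nonzero homomorphism on $\tN_{x_0}$ that vanishes at $e_{x-w}$. So $(f,f')$ maps $\tN_{x_0}$ onto $\Fp^2$ for each of the $O(p^w)$ candidates $f$. Both survive until $y$ with probability $p^{-2(y-x_0)}$, and $f$ then survives until $x$ with probability $p^{-(x-y)}$. The product of these factors is $O(p^{2w}p^{-4w})$. Summing over $y$ proves the claim.

If $\tau'>x$ then $\Lambda(\varphi)=0$. If $\tau'=x$ and there is no gain at $x$, then $Q_x(x-w)$ is nonzero and generated by $e_{x-w}$. In that case exactly one $\varphi$ has $\Lambda(\varphi)\ne0$, and for it $\Lambda(\varphi)=1$. We call this $\varphi$ the \emph{type} of the loss. From \eqref{eq:Lambda} and the claim,
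\begin{equation}\label{eq:loss}
 \Pee(\tau'=x,\text{ no gain at $x$, loss of type }\varphi)=p^{-r-w-1}(u_x+o(1)).
\end{equation}

Let $\lambda:=p^r+p^{-r}|\Hom(N,\Fp)|$ be the total jump rate of $\Xi$ at $(M,N)$. Summing \eqref{eq:gain} and \eqref{eq:loss} gives
\[
 u_{x-1}-u_x=p^{-w-1}(\lambda u_x+o(1)),
\]
uniformly in $x>\tau+4w$. Together with \eqref{eq:crude}, this yields $u_x=\exp(-\lambda(x-\tau)p^{-w-1})+o(1)$ whenever $x-\tau=O(p^w)$. Now \eqref{eq:gain} and \eqref{eq:loss} give the asserted joint convergence, provided that a gain produces the move (R) and a loss of type $\varphi$ produces the move (S).

\medskip\noindent\emph{Step 3: the new core.}
Let $x>\tau+4w$ and $j:=x+w-a$, so that $Q_{x-a}(j)=\tN_{x-a}$. Since $(\tau'-\tau)p^{-w}$ is tight, we may discard events of probability $o(p^{-w})$ for each $x$.

Suppose that $\tau'=x$ and there is a gain at $x$. By \eqref{eq:survive}, the event that in addition $Q_{x-1}(j)\neq0$ has probability $O(p^{w-a})\cdot p^{r-w-1}=o(p^{-w})$. The event that in addition $b$ is divisible by $p$ has probability $O(p^{-2w})$. Outside these events $Q_x(j)=0$, so there is no loss at $x$ and $x$ is fresh. Moreover $b$ is part of a basis of $F\oplus\Zp e_{x+w}$, so $x$ has the core given by (R).

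Suppose instead that $\tau'=x$ with no gain at $x$, and that the loss has type $\varphi$. A module with more than $p$ elements maps onto $\Z/p^2\Z$ or onto $\Fp^2$. Hence \eqref{eq:survive} gives
\[
 \Pee(\tau'>x-a,\ |Q_x(j)|>p)=O(p^{2w-2a})=o(p^{-w}).
\]
Outside this event, $Q_x(j)=Q_x(x-w)$ has order $p$. So $x$ is fresh, and $N_x$ is the kernel of a nonzero homomorphism $f:\tN_x=N\oplus F\to\Fp$ with $f|_N=\varphi$. We may assume that $f|_F\ne0$. Indeed, otherwise $\varphi\neq0$, and we change the complement $F$ by adding to one of its basis vectors an element $y\in N$ with $\varphi(y)\ne0$. Choose a basis of $F$ on which $f$ takes the values $-1,0,\dots,0$. This exhibits the core given by (S).
\end{proof}

To finish the proof of Theorem~\ref{thm:crit}, apply Proposition~\ref{prop:move} repeatedly, starting from $\tau=0$. The process $\Xi$ does not explode and almost surely does not jump at time $t$, and $(n-w)p^{-w-1}\to t$. It follows that, with probability $1-o(1)$, time $n-w$ has a core $(M,N)$ and there is no loss in $(n-w,n]$. This core is determined by the first $n-w$ rows, and its law converges to that of $\Xi_t$.

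Now start a free process at time $n-w$. With probability $1-o(1)$ we have $M_n=\tM_n$. The module $\tM_n/\langle e_j:j>n\rangle$ is distributed as the quotient of $M_{n-w}$ by $w$ independent Haar elements of $N_{n-w}$. Given the core, this is the law of $\Gamma^{(w-r)}(M,N)$. The theorem follows from \eqref{eq:end} and Lemma~\ref{lem:def}.\qed

\section{The proof of Theorem~\ref{thm:gamma}}

\subsection{The proof of Part (i) of Theorem~\ref{thm:gamma}}

For a subgroup $H$ of $G$ and a pair $(M,N)$ of rank $r$, put
\[
 F_H(M,N):=|H|^{-r}\,\big|\{f\in\Hom(M,G):f(N)\subseteq H\}\big| .
\]
We show that the generator $\mathcal L$ of $\Xi$ satisfies
\begin{equation}\label{eq:gen}
 \mathcal LF_H=(p-1)\sum_{H'\text{ adjacent to }H}F_{H'} .
\end{equation}

After the move (S), we count the $(f,g)\in\Hom(M,G)\times G$ with $pg\in H$ and $f(y)+\varphi(y)g\in H$ for all $y\in N$, and we divide by $|H|^{r+1}$. The terms with $g\in H$ reproduce $F_H$. Otherwise $H$ has index $p$ in $H':=H+\langle g\rangle$, and each such $H'$ arises from $(p-1)|H|$ elements $g$. Given $g$, each $f$ with $f(N)\subseteq H'$ is counted for exactly one $\varphi$, and no other $f$ is counted. So the moves (S) contribute
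\[
 p^{-r}\sum_{H'}\frac{(p-1)|H|\cdot|H'|^r}{|H|^{r+1}}F_{H'}=(p-1)\sum_{H'}F_{H'},
\]
where the sum is over the neighbours $H'$ that contain $H$.

After the move (R), we count the $(f,g)$ with $f(N)\subseteq H$, $g\in H$ and $f(y)+pg=0$. Given $f$, the number of such $g$ is $|H/pH|$ if $f(y)\in pH$, and zero otherwise. Its average over $y$ is the index of $f(N)+pH$ in $H$. This index is the number of homomorphisms $H\to\Fp$ that vanish on $f(N)$, which equals
\[
 1+(p-1)\,\big|\{H':f(N)\subseteq H'\subset H,\ [H:H']=p\}\big| .
\]
Since $p^r|H'|^r=|H|^r$, the moves (R) contribute the remaining terms of \eqref{eq:gen}.

Apply Dynkin's formula to $\Xi$ stopped at its $j$-th jump. By \eqref{eq:gen} and Gronwall's inequality, the expectations of the $F_H$ are bounded on bounded time intervals, uniformly in $j$. The same holds for their second moments, because $F_H^2$ is the function $F_{H\times H}$ for the group $G\times G$. We may therefore let $j\to\infty$. Since $F_H(0,0)=1$, we obtain
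\[
 \big(\Ee F_H(\Xi_t)\big)_H=e^{(p-1)tA_G}\mathbf 1 .
\]

Finally, for a fixed pair,
\[
 \Ee|\Hom(\Gamma^{(m)}(M,N),G)|=\sum_H|H|^{-r-m}\big|\{f\in\Hom(M\oplus\Zp^m,G):f(N\oplus\Zp^m)=H\}\big| .
\]
This is at most $\sum_HF_H(M,N)$. It tends to that sum as $m\to\infty$, since all but a vanishing proportion of the homomorphisms $\Zp^m\to H$ are onto. The same bound for $G\times G$ gives uniform integrability. Hence $\Ee|\Hom(\Gamma_t,G)|=\sum_H\Ee F_H(\Xi_t)$, as required.\qed

\subsection{The proof of Part (ii) of Theorem~\ref{thm:gamma}}

Let $\bar N$ be the image of $N$ in $M/pM$, and put
\[
 d:=\dim\bar N-r,\qquad D:=\dim(M/pM)-\dim\bar N .
\]
Exactly $p^{r+d}$ of the homomorphisms $\varphi$ factor through $\bar N$. For these, the move (S) replaces $\bar N$ by the graph of $\varphi$, so $(d,D)$ becomes $(d-1,D+1)$. The total rate of these moves is $p^d$. For the other $\varphi$, it replaces $\bar N$ by $\bar N\oplus\Fp$, and $(d,D)$ is unchanged.

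A move (R) changes $(d,D)$ to $(d+1,D)$ if $y\in pM$, which happens at rate $p^r/|\bar N|=p^{-d}$. Otherwise $(d,D)$ is unchanged. So $(d,D)$ evolves as $(d_t,D_t)$.

Now $R_1(\Gamma^{(m)}(M,N))$ is $D$ plus the codimension of the span of $r+m$ uniform vectors in $\bar N\oplus\Fp^m$. The latter has the limiting law \eqref{eq:kappa}.

For $D_t+\kappa$ to vanish, the chain must make no downward jump. It must then make no upward jump either, since $\kappa\ge d_t$. Hence $\Pee(\Gamma_t=0)=e^{-2t}\eta_\infty$.\qed

\section{The proof of Theorem~\ref{thm:clt}}

Fix $k\ge1$. In this section constants may depend on $p$ and $k$, but not on $w$ or $n$.

Let $I$ be an interval of at least $w$ indices with $\min I>w$. Let $I^-$ and $I^+$ be the sets of $w$ indices immediately to its left and right. If $A:=B[I,I]$ is invertible over $\Zp$, define
\[
 S^+(I):=B[I^-,I]A^{-1}B[I,I^+],\qquad S^-(I):=B[I^+,I]A^{-1}B[I,I^-].
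\]
Up to sign, these are the couplings between $I^-$ and $I^+$ that appear when $I$ is eliminated. We call $I$ a \emph{$k$-insulator} if $A$ is invertible and $S^+(I)\equiv S^-(I)\equiv0\bmod p^k$. This event depends only on the entries in the rows and columns indexed by $I$.

\begin{lem}\label{lem:ins}
Let $s:=2k(p^w+w)$. An interval of length $s-w$ is a $k$-insulator with probability at least $c$, for some $c>0$ that does not depend on $w$.
\end{lem}

\begin{proof}
For each fixed $w$ the probability is positive, so we may assume that $w$ is large.

\medskip\noindent\emph{Step 1: couplings of bounded rank.}
Let $|I|=p^w$, and label its indices $1,\dots,p^w$. By Theorems~\ref{thm:crit} and~\ref{thm:gamma}(ii), $A$ is invertible with probability at least $2c_0$, for a constant $c_0>0$.

Work modulo $p$. Let $W_x$ be the space of vectors supported on the columns in $(w,x+w]$ that are annihilated by the rows $1,\dots,x$. Then $W_0=0$, and $W_x$ is the kernel of row $x$ on $W_{x-1}\oplus\Fp e_{x+w}$. So $\dim W_x$ never decreases, and it increases at step $x$ with conditional probability at least $p^{-1-\dim W_{x-1}}$. The expected time to reach dimension $w-r_0$ is therefore at most $2p^{w-r_0}$, and
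\[
 \Pee(\dim W_{p^w}<w-r_0)\le2p^{-r_0}.
\]
If $A$ is invertible, an element of $W_{p^w}$ is determined by its restriction $v$ to $I^+$. Its restriction to $I$ is $-A^{-1}B[I,I^+]v$. This vanishes on the first $w$ indices of $I$, which are the only ones that the rows in $I^-$ can reach. Hence $S^+(I)v=0$, and $S^+(I)$ has rank at most $w-\dim W_{p^w}$ modulo $p$.

Transposition preserves the law of $B$ and exchanges the roles of $S^+$ and $S^-$. Choose $r_0$ with $4p^{-r_0}\le c_0$. Then, with probability at least $c_0$, the matrix $A$ is invertible and both $S^\pm(I)$ have rank at most $r_0$ modulo $p$.

\medskip\noindent\emph{Step 2: concatenation.}
Let $I$ be the union of consecutive intervals $I_1,J,I_2$ with $|J|=w$ and $|I_1|,|I_2|\ge w$. The entries in the rows and columns of $I_1$ are independent of those in the rows and columns of $I_2$. Condition on both sets of entries, and suppose that $B[I_1,I_1]$ and $B[I_2,I_2]$ are invertible.

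Eliminating $I_1$ and $I_2$ adds a fixed matrix to the Haar matrix $B[J,J]$. The result $C$ is again a Haar matrix, and it is invertible with probability at least $\eta_\infty$. In that case $B[I,I]$ is invertible, and eliminating $J$ as well gives
\begin{equation}\label{eq:concat}
 S^+(I)=S^+(I_1)\,C^{-1}S^+(I_2),\qquad S^-(I)=S^-(I_2)\,C^{-1}S^-(I_1).
\end{equation}

Suppose that $I_1$ and $I_2$ both have the property from Step~1. Modulo $p$, the images of $S^+(I_2)$ and $S^-(I_1)$ span a space of dimension at most $2r_0$. The kernels of $S^+(I_1)$ and $S^-(I_2)$ meet in a space of codimension at most $2r_0$. If $w\ge4r_0$, a uniform element of $\mathrm{GL}_w(\Fp)$ maps the first space into the second with probability at least $(p^{-2r_0}/2)^{2r_0}$. By \eqref{eq:concat}, an interval of length $2p^w+w$ is thus a $1$-insulator with probability bounded below.

By \eqref{eq:concat} again, a $j$-insulator and a $1$-insulator separated by $w$ indices form a $(j+1)$-insulator whenever $C$ is invertible. Joining $k$ intervals of length $2p^w+w$ in this way gives an interval of length $s-w$, and proves the lemma.
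\end{proof}

We can now define the regeneration points. Divide the positive integers into consecutive intervals $J_1,I_1,J_2,I_2,\dots$ with $|J_i|=w$ and $|I_i|=s-w$. The events that the $I_i$ are $k$-insulators are independent, with a common probability $\theta\ge c$. Let $T_1<T_2<\cdots$ be the indices $i$ for which they occur, and let $T_0:=0$. Put
\[
 K_j:=J_{T_{j-1}+1}\cup I_{T_{j-1}+1}\cup\dots\cup J_{T_j},\qquad
 X_j:=T_j-T_{j-1},\qquad G_j:=\cok B[K_j,K_j].
\]
Thus $K_j$ is the interval between two consecutive insulators. The submatrix of $B$ on the indices to the right of $I_{T_j}$ is a copy of $B$, independent of $(X_i,G_i)_{i\le j}$. So the $(X_j,G_j)$ are i.i.d., and $X_j$ is geometric with parameter $\theta$.

For $n\ge w$ let $h:=\lfloor(n-w)/s\rfloor$ and $\nu:=\max\{j:T_j\le h\}$. Let $K_*:=\{sT_\nu+1,\dots,n\}$ and $G_*:=\cok B[K_*,K_*]$.

\begin{lem}\label{lem:regen}
The groups $\cok(B_n)$ and $G_1\oplus\dots\oplus G_\nu\oplus G_*$ have the same distribution modulo $p^k$.
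\end{lem}

\begin{proof}
Eliminate $I_{T_1},\dots,I_{T_\nu}$ from $B_n$. Modulo $p^k$ the Schur complement is block diagonal, with blocks indexed by $K_1,\dots,K_\nu,K_*$. These blocks agree with the corresponding submatrices of $B$, except that matrices have been added to some of the $B[J_i,J_i]$ with $i\le h+1$. The added matrices and the $T_j$ are determined by the entries outside $\bigcup_iJ_i\times J_i$. Given those entries, the $B[J_i,J_i]$ are independent Haar matrices, so the additions do not change their joint law.
\end{proof}

Write $R:=(R_1,\dots,R_k)$. This vector is additive over direct sums and depends on a group only modulo $p^k$. Put
\[
 Y_j:=R(G_j),\qquad \mu:=\theta\,\Ee Y_1,\qquad Z_j:=Y_j-\mu X_j,
\]
so that the $Z_j$ are i.i.d.\ with mean zero.

\begin{lem}\label{lem:mom}
The quantities $\Ee|Y_1|^3$, $\Ee|Z_1|^3$ and $\Ee|R(G_*)|$ are bounded above. The coordinates of $\mu$ and the eigenvalues of $\Cov(Z_1)$ are bounded away from zero.
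\end{lem}

\begin{proof}
We have $R_i\le R_1$ and $s\le4kp^w$. On $\{X_1=m\}$, the group $G_1$ is the cokernel of $B_{(m-1)s+w}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:first},
\[
 \Ee|Y_1|^3\le C\sum_{m\ge1}m^3\,\Pee(X_1=m)^{1/2}\le C'.
\]
The bound for $Z_1$ follows. The same argument applies to $G_*$. Indeed, $\{T_\nu=h-m\}$ has probability at most $(1-\theta)^m$, and on this event $K_*$ is a fixed interval of length at most $(m+2)s$.

On the event $\{X_1=1\}$, which has probability $\theta$, the group $G_1$ is the cokernel of an independent $w\times w$ Haar matrix. By \eqref{eq:FW}, it is then isomorphic to each of $\Z/p^i\Z$, $0\le i\le k$, with probability bounded below. The $k+1$ vectors $R(\Z/p^i\Z)$ are affinely independent, and the last of them has all coordinates equal to one. This gives both lower bounds.
\end{proof}

Now let $t_n\to\infty$, so that $h\to\infty$. By Lemma~\ref{lem:regen}, the vector $R(\cok B_n)-\mu h$ is distributed as
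\[
 \sum_{j\le\nu}Z_j-\mu(h-T_\nu)+R(G_*).
\]
The last two terms are bounded in probability. Since $\nu$ is binomial with parameters $h$ and $\theta$, the difference $\nu-\theta h$ is of order at most $\sqrt h$ in probability. By Kolmogorov's maximal inequality, replacing $\nu$ by $\lfloor\theta h\rfloor$ changes the sum by $o(\sqrt h)$ in probability. Lemma~\ref{lem:mom}, Lyapunov's theorem for triangular arrays and the Cram\'er--Wold device now give
\[
 \big(\theta h\Cov(Z_1)\big)^{-1/2}\big(R(\cok B_n)-\mu h\big)\xrightarrow{d}\mathcal N_k(0,\mathrm{Id}).
\]
We have $h=t_np^{w+1}/s+O(1)$, and $p^{w+1}/s$ is bounded away from $0$ and $\infty$. So the theorem holds with
\[
 (m_i^{(w)})_{i\le k}:=\frac{p^{w+1}}{s}\,\mu,\qquad P_k^{(w)}:=\frac{p^{w+1}}{s}\,\theta\Cov(Z_1).
\]
These definitions are consistent for different $k$, since for fixed $w$ they are determined by the limit theorem itself.\qed

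\section{The proof of Theorem~\ref{thm:const}}

\subsection{The proof of Part (i) of Theorem~\ref{thm:const}}

Fix $k$, and write $m^{(w)}:=(m_i^{(w)})_{i\le k}$. Let $\varepsilon(u)$ be the supremum, over all $(n,w)$ with $t_n\ge u$, of the bounded Lipschitz distance between the law of
\[
 t_n^{-1/2}\big(R(\cok B_n)-m^{(w)}t_n\big)
\]
and $\mathcal N_k(0,P_k^{(w)})$. Theorem~\ref{thm:clt} holds along every sequence, so $\varepsilon(u)\to0$ as $u\to\infty$.

Let $(m,P_k)$ be any limit point of $(m^{(w)},P_k^{(w)})$ as $w\to\infty$. Fix $t>0$, take $n=\lceil tp^{w+1}\rceil$, and apply Theorem~\ref{thm:crit} along the corresponding subsequence. We find that the law of $t^{-1/2}(R(\Gamma_t)-mt)$ is within distance $\varepsilon(t)$ of $\mathcal N_k(0,P_k)$. This proves the central limit theorem for $\Gamma_t$. It also shows that $(m,P_k)$ is determined by the family $(\Gamma_t)$, so there is only one limit point.

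The chain $(d_t)$ is irreducible and reversible with respect to the probability measure $\pi(d)\propto p^{-d^2}$, and its jump rates are $\pi$-integrable. By the ergodic theorem, $D_t/t\to\sum_d\pi(d)p^d$. The variable $\kappa$ is tight as $t\to\infty$, so Theorem~\ref{thm:gamma}(ii) gives the value of $m_1$.\qed

\subsection{The proof of Part (ii) of Theorem~\ref{thm:const}}

Take $k=1$, and eliminate the insulators as in the proof of Lemma~\ref{lem:regen}. Modulo $p$ the Schur complement is block diagonal, so its kernel has a basis of vectors each supported on one of $K_1,\dots,K_\nu,K_*$. These extend uniquely to a basis of the kernel of $B_n$ modulo $p$. On an eliminated interval $I$, the extension of $v$ equals
\[
 -B[I,I]^{-1}B[I,I^-\cup I^+]\,v|_{I^-\cup I^+}.
\]
So each basis vector is supported on a single block together with the adjacent insulators. With probability $1-o(1)$, the longest run of non-insulators among $I_1,\dots,I_h$ has length $O(\log h)$. As $h=O(t_n)$ and $s=O(p^w)$, the result follows.\qed

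\section{Suggestions for further work}

Our description of $\Gamma_t$ is explicit, but we do not have a closed formula for $\Pee(\Gamma_t\cong G)$ for general $G$. The only one of the constants $m_i$ that we have evaluated is $m_1$. The tractable form of \eqref{eq:gen} suggests that more can be done.

The proofs use the Haar distribution of the entries in an essential way. It would be interesting to know for which other entry distributions the groups $\Gamma_t$ appear, possibly after a change of the constant $t$. A further question is what takes their place for symmetric band matrices, and so for sandpile groups of random graphs with a one-dimensional geometry.

\begin{thebibliography}{99}

\bibitem{BB} R.~Basu and N.~Bhatnagar. Limit theorems for longest monotone subsequences in random Mallows permutations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 1934--1951.

\bibitem{CL} H.~Cohen and H.~W. Lenstra, Jr. Heuristics on class groups of number fields. In \emph{Number Theory, Noordwijkerhout 1983}, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

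\bibitem{DS} P.~Diaconis and M.~Simper. Statistical enumeration of groups by double cosets. \emph{J. Algebra} 607 (2022), 214--246.

\bibitem{FW} E.~Friedman and L.~C. Washington. On the distribution of divisor class groups of curves over a finite field. In \emph{Th\'eorie des nombres (Qu\'ebec, 1987)}, de Gruyter, 1989, 227--239.

\bibitem{GP} A.~Gladkich and R.~Peled. On the cycle structure of Mallows permutations. \emph{Ann. Probab.} 46 (2018), 1114--1169.

\bibitem{GJ} A.~Gut and S.~Janson. The limiting behaviour of certain stopped sums and some applications. \emph{Scand. J. Statist.} 10 (1983), 281--292.

\bibitem{HMV} J.~He, T.~M\"uller and T.~W. Verstraaten. Cycles in Mallows random permutations. \emph{Random Structures Algorithms} 63 (2023); arXiv:2201.11610.

\bibitem{KLY} D.~Y. Kang, J.~Lee and M.~Yu. Random $p$-adic matrices with fixed zero entries and the Cohen--Lenstra distribution. Preprint, 2024.

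\bibitem{Mband} A.~M\'esz\'aros. A phase transition for the cokernels of random band matrices over the $p$-adic integers. Preprint, 2024.

\bibitem{Mblock} A.~M\'esz\'aros. The rank evolution of block bidiagonal matrices over finite fields. Preprint, 2025.

\bibitem{NVP} H.~H. Nguyen and R.~Van Peski. Universality for cokernels of random matrix products. \emph{Adv. Math.} 438 (2024).

\bibitem{Sch} J.~Schenker. Eigenvector localization for random band matrices with power law band width. \emph{Comm. Math. Phys.} 290 (2009), 1065--1097.

\bibitem{VP} R.~Van Peski. Reflecting Poisson walks and dynamical universality in $p$-adic random matrix theory. Preprint, 2023.

\bibitem{Wood} M.~M. Wood. Random integral matrices and the Cohen--Lenstra heuristics. \emph{Amer. J. Math.} 141 (2019), 383--398.

\end{thebibliography}

\end{document}
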